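\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\loc}{\mathrm{loc}}
\newcommand{\view}{\mathrm{view}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\N}{\mathbb{N}}

\title{Consensus Chains and Control with Causal Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the control problem for asynchronous automata, where
processes that exchange their entire past at every synchronisation must
jointly terminate in final states. The problem is known to be decidable
for four processes and undecidable for six.

We prove that it is undecidable for five processes, already on a ring.
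Further, we determine all communication graphs with a decidable control
problem: they are exactly those in which every $2$-connected component
has at most four vertices.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Pnueli and Rosner~\cite{PR}, it has been known that
distributed controllers cannot in general be synthesised automatically,
because processes may hold incomparable information. A prominent attempt
to avoid this obstacle is \emph{causal memory}: the plant is an
asynchronous automaton in the sense of Zielonka~\cite{Z}, and processes
that synchronise tell each other everything they know. In this model,
control is decidable for series-parallel systems~\cite{GLZ}, for
connectedly communicating processes~\cite{MTY}, and for acyclic
communication graphs~\cite{GGMW,MW}. Gimbert~\cite{G17} gave a common
treatment of these cases for termination objectives. It also covers four
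processes, but not the ring of five. Later, he proved that the problem is
undecidable with six processes~\cite{G22}. That proof uses two independent
groups of three processes, one for each coordinate of a grid. To our
knowledge, the case of five processes and the case of rings have remained
open.

In this paper, we settle both cases with an idea from the consensus games
of Berwanger and van den Bogaard~\cite{BB}. Observers who must agree on a
decision have to keep it constant along every chain of indistinguishable
plays. Such chains can be long enough for a single finite game to express
domino problems of unbounded size. In~\cite{BB}, the observers never
communicate, and a chain runs through the rows of a tiling. Our observers
communicate constantly, and each of them misses at most three events. We
show that consensus chains can nevertheless erase everything about a play
except two counters. A decision taken in consensus is then a function on
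the grid $\N^2$, which we constrain to be a tiling.

Our first result is that control with causal memory is undecidable on the
ring $C_5$ and on the complete bipartite graph $K_{2,3}$. The use of event
counts as coordinates goes back to~\cite{G22}. Our plays, however, contain
no grid of concurrent events. They are marked reduced words of a
right-angled reflection group of the hyperbolic plane. Chalopin and
Chepoi~\cite{CC} have already shown that grid-free event structures can
have an undecidable monadic theory, which does not by itself imply that
control is undecidable. Our connectivity argument resembles the analysis
of level sets by Bestvina and Brady~\cite{BeBr}, but it needs no geometry.

The second result is that, up to subdivision, these two graphs are the
only obstructions. Control is decidable on a communication graph if, and
only if, all its blocks have at most four vertices. The algorithm combines
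the shortcuts of~\cite{G17} with an extension of the leaf elimination
of~\cite{GGMW,MW} from vertices to blocks.

\section{Preliminaries}

Background on traces can be found in~\cite{DR}. Let $P$ be a finite set of
\emph{processes} and $A$ a finite set of \emph{actions}. Each action $a$
involves a nonempty set $\loc(a)\subseteq P$, and it is \emph{local} if
this set is a singleton. Actions that involve disjoint sets are
\emph{independent}. A \emph{trace} is a word over $A$ up to exchanging
adjacent independent actions. Its representatives are called
\emph{linearisations}. Concatenation of traces is cancellative.

The letter occurrences of a trace, or \emph{events}, are partially ordered
by the order common to all linearisations. Prefixes correspond to downward
closed sets of events, and incomparable events involve disjoint sets of
processes. A trace is \emph{prime} if it has exactly one maximal event.
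The \emph{past} of an event is the prime prefix in which it is maximal.
For $Y\subseteq P$, a \emph{$Y$-trace} is one that involves only processes
of $Y$. We write $\view_Y(t)$ for the least prefix of $t$ that contains
all events involving a process of $Y$. Thus $t=\view_Y(t)\,v$ for a
$(P\setminus Y)$-trace $v$.

\subsection{Control games}

We use the model of~\cite{G17,G22}. In a \emph{control game}, each process
$p$ has a finite set $S_p$ of states, with an initial state and a subset
of final states. Put $S_Y:=\prod_{p\in Y}S_p$. The elements of $S_P$ are
\emph{global states}. Each action $a$ has a partial transition function on
$S_{\loc(a)}$ and is either \emph{controllable} or \emph{uncontrollable}.
A \emph{play} is a trace that can be executed from the initial global
state.

A \emph{strategy} $\sigma$ assigns to each process $p$ and play $t$ a set
of allowed actions. This set depends only on $p$ and $\view_{\{p\}}(t)$,
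and it contains all uncontrollable actions. The \emph{$\sigma$-plays} are
the plays in which every action is allowed by all processes it involves.
The strategy is \emph{winning} if there are finitely many $\sigma$-plays
and every maximal one leaves all processes in final states.

Let $H$ be a graph with vertex set $P$. A game is \emph{over $H$} if every
set $\loc(a)$ is a clique of $H$. The \emph{control problem for $H$} asks
whether a given control game over $H$ has a winning strategy. A winning
strategy has a finite description that can be checked, so the problem is
recursively enumerable (r.e.). A \emph{block} of $H$ is a maximal
connected subgraph that has no cut vertex of its own.

\subsection{Arenas and plans}

It is convenient to work with a nondeterministic variant, similar to the
games of Adsul and Jain~\cite{AJ}. An \emph{arena} has finite state sets
$S_p$ with subsets $I_p$ of initial states, a transition \emph{relation}
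on $S_{\loc(a)}$ for each action $a$, and a set of \emph{bad} global
states. For global states, we write $s\xrightarrow{a}s'$ if the components
in $\loc(a)$ are related and the others are equal. We then call $s'$ an
\emph{$a$-successor} of $s$ and say that $a$ is \emph{enabled} at $s$.

A \emph{plan} is a map $\rho$ from a finite, nonempty, prefix-closed set
of traces to global states such that, for all $t\in\dom\rho$ and $a\in A$,
\begin{itemize}
\item $ta\in\dom\rho$ if, and only if, $a$ is enabled at $\rho(t)$, and
\item in this case $\rho(t)\xrightarrow{a}\rho(ta)$.
\end{itemize}
Its \emph{size} is $|\dom\rho|$ and its \emph{depth} is the greatest
length of a trace in $\dom\rho$. It is \emph{winning} if
$\rho(\varepsilon)\in\prod_pI_p$ and none of its values is bad.

For $t\in\dom\rho$, let $\rho/t$ be the plan $v\mapsto\rho(tv)$. For
$Y\subseteq P$, let $\rho|Y$ be obtained by keeping only $Y$-traces and
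$Y$-components. This is a \emph{plan on $Y$}, that is, a plan for the
processes in $Y$ and the actions among them. If $tw\in\dom\rho$ and $w$
involves no process of $Y$, then
\begin{equation}\label{eq:ind}
(\rho/tw)|Y=(\rho/t)|Y .
\end{equation}
This follows by induction on a $Y$-trace $v$, because $twv=tvw$ and $w$
changes no $Y$-component. In particular, the $p$-component of $\rho(t)$
depends only on $\view_{\{p\}}(t)$. So plans have causal memory simply
because they are defined on traces.

We shall describe plans by \emph{implementations}. An implementation is a
deterministic transition system over $A$, with a start node and with nodes
labelled by global states, such that:
\begin{enumerate}[(i)]
\item a node has an $a$-transition exactly if $a$ is enabled at its label,
and the target is then labelled by an $a$-successor;
\item if independent actions $a,b$ are both enabled at a node, then $ab$
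and $ba$ lead to the same node;
\item the paths from the start node have bounded length.
\end{enumerate}
An action cannot enable or disable an independent one. Hence the node
reached by a word depends only on its trace, and the labels form a plan.

\begin{lemma}\label{lem:arena}
Every control game over $H$ can be effectively turned into an arena over
$H$ that has a winning plan if, and only if, the game has a winning
strategy. If $H$ is connected, there is also such a translation from
arenas to games. In the resulting game, controllable actions are local,
and all actions involve at most two processes if this holds in the arena.
\end{lemma}

\begin{proof}
Given a game, extend the state of each process by a set of allowed actions
that contains the uncontrollable ones. This set is chosen freely at the
start and at each transition of the process. An action is enabled if its
transition is defined and all its processes allow it. A global state is
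bad if no action is enabled and some process is not final.
By~\eqref{eq:ind}, winning plans correspond to winning strategies.

Conversely, given an arena, we build the following game. Each process $p$
first picks a state of $I_p$ by a local controllable action and becomes
\emph{idle}. Each arena action $a$ gets an owner in $\loc(a)$ and is
carried out in three steps.
\begin{itemize}
\item An uncontrollable action $\mathit{open}_a$ on $\loc(a)$ is possible
when these processes are idle and $a$ is enabled. It makes them busy with
$a$ and tells the owner their states.
\item The owner picks a successor by a local controllable action.
\item An uncontrollable action $\mathit{close}_a$ on $\loc(a)$ installs
this successor and makes the processes idle again.
\end{itemize}
In addition, a local uncontrollable action can \emph{freeze} an idle
process forever. A frozen process holds a table, initially with a single
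entry giving its own arena state. Two frozen neighbours whose tables cover
different sets of processes can merge them by an uncontrollable action.
The final states are the frozen states whose table is not a complete, bad
global state.

Let $\rho$ be a winning plan. The processes initially pick the components
of $\rho(\varepsilon)$. The owner of $a$ picks the $\loc(a)$-components of
$\rho(x)$, where $x$ is the trace of actions opened in its view. We claim
that the trace $t$ of all opened actions stays in $\dom\rho$, and that
every idle or frozen process holds its component of $\rho(t)$. Indeed,
when $a$ is opened, it is enabled at $\rho(t)$. Moreover, $x$ is a prefix
of $ta$ containing the new event, so $\rho(x)$ and $\rho(ta)$ agree on
$\loc(a)$. The claim follows by induction. Since merging enlarges a table,
plays have bounded length. As $H$ is connected, a maximal play leaves
every process frozen with table $\rho(t)$, which is not bad.

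Now let $\sigma$ be a winning strategy. Whenever a process has to pick,
$\sigma$ allows some choice, since otherwise the process would never
become final. We always take the first allowed choice in a fixed order.
Consider the implementation whose nodes are the $\sigma$-plays that leave
all processes idle. It starts after the initial picks, and its
$a$-transitions append the three steps for $a$. For independent actions,
these steps involve disjoint processes and do not affect each other's
views, so they commute. No label is bad, for otherwise freezing all
processes and merging their tables would give a losing maximal play.
\end{proof}

\section{Describing tilings by games}

\subsection{Domino triangles}

A \emph{domino system} consists of a finite set $D$ and relations
$E_h,E_v\subseteq D\times D$, which list the dominoes allowed to the right
of and above a given one. The \emph{rectangle problem} takes a domino
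system and four subsets of $D$, one for each side. It asks whether some
rectangle can be tiled compatibly with $E_h$ and $E_v$ so that each side
uses only dominoes from its subset. By the classical encoding of Turing
machine runs, this problem is r.e.-complete (see~\cite{vEB,GR}).

We need a triangular variant. Put $\bi:=(1,0)$ and $\bj:=(0,1)$. Let $|z|$
be the sum of the coordinates of $z\in\N^2$, and let
$\Delta_n:=\{z\in\N^2 : |z|\le n\}$. A \emph{triangle instance} is a domino
system with a \emph{blank} $\Box\in D$ such that
$(\Box,\Box)\in E_h\cap E_v$, and with a set
$D_0\subseteq D\setminus\{\Box\}$. A \emph{tiling of $\Delta_n$} is a map
$\tau:\Delta_n\to D$ such that, for all $z$ with $|z|<n$,
\begin{equation}\label{eq:tile}
\begin{gathered}
(\tau(z),\tau(z+\bi))\in E_h,\qquad (\tau(z),\tau(z+\bj))\in E_v,\\
\tau(z+\bi)=\Box\iff\tau(z+\bj)=\Box .
\end{gathered}
\end{equation}
It is \emph{closed} if $\tau(0,0)\in D_0$ and the blank occurs exactly at
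the points with $|z|=n$.

\begin{lemma}\label{lem:triangle}
Deciding whether a triangle instance has a closed tiling is r.e.-hard.
\end{lemma}

\begin{proof}
Take an instance of the rectangle problem. The new dominoes are $\Box$, a
filler $\Diamond$, and \emph{flagged} dominoes. A flagged domino is an old
one together with a set of flags among \emph{left}, \emph{right},
\emph{bottom}, \emph{top}, such that it belongs to the subset of each
flagged side. Let $D_0$ consist of those flagged both left and bottom.

Horizontally, a domino with the right flag must be followed by $\Diamond$.
Any other flagged domino must be followed by an $E_h$-compatible flagged
domino with the same bottom and top flags. The vertical rules are
symmetric: the top flag forces $\Diamond$, and otherwise the left and
right flags are preserved. In both directions we also allow
$(\Diamond,\Diamond)$, $(\Diamond,\Box)$ and $(\Box,\Box)$.

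A tiled rectangle $[0,k]\times[0,l]$ yields a closed tiling of
$\Delta_{k+l+2}$, by flagging its sides and padding with $\Diamond$.
Conversely, take a closed tiling. Both axes end with a blank, so there are
a first point $(k,0)$ flagged right and a first point $(0,l)$ flagged top.
By induction, every $(x,y)\in[0,k]\times[0,l]$ lies in the triangle and
carries a flagged domino, with the left and right flags of $(x,0)$ and the
bottom and top flags of $(0,y)$. These dominoes solve the rectangle
problem.
\end{proof}

\subsection{Schedules and consensus}

For the rest of this section, $H$ is $C_5$ or $K_{2,3}$. We call its edges
\emph{links}. Let $\Lambda$ be the graph on the links in which two links
are adjacent if they are disjoint. For the ring on $0,\dots,4$, and for
$K_{2,3}$ with parts $\{p,q\}$ and $\{1,2,3\}$, this graph is the cycle
\[
01,\ 23,\ 40,\ 12,\ 34
\qquad\text{and}\qquad
p1,\ q2,\ p3,\ q1,\ p2,\ q3,
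\]
respectively. We only use that $\Lambda$ is a cycle of length at least
five.

For each link $a$ and each \emph{mark} $m\in\{\bi,\bj\}$, there is an
action $a_m$ involving the two ends of $a$. The \emph{position}
$\pos(t)\in\N^2$ of a trace is the sum of its marks. A \emph{schedule} is
a trace in which no linearisation has two consecutive actions on the same
link. This property does not depend on the marks and is inherited by
factors.

Let $\max(t)$ be the set of links of the maximal events of $t$. A link $a$
belongs to $\max(t)$ exactly if the last events of both its ends are on
$a$. If $t$ is a schedule, then $ta_m$ is a schedule if, and only if,
$a\notin\max(t)$. The set $\max(t)$ is a clique of $\Lambda$, so it has at
most two elements. Consequently,
\begin{equation}\label{eq:link}
\Lambda-\max(t)\ \text{is connected and has at least three vertices.}
\end{equation}

The first observation is that some process knows nearly all of a schedule.

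\begin{lemma}\label{lem:thin}
Every schedule $t$ has a prefix $e$, prime or empty, with $|t|-|e|\le1$.
\end{lemma}

\begin{proof}
We may assume that $t$ has two maximal events $f$ and $g$. Let $U$ be the
set of events outside the past of $g$, and $V$ the set of events outside
the past of $f$. Events of $U$ lie below $f$, and events of $V$ lie below
$g$. Hence every event of $U$ is incomparable with every event of $V$, and
all links used in $U$ are adjacent in $\Lambda$ to all links used in $V$.
As $\Lambda$ has no $4$-cycle, one of the two sets, say $V$, uses a single
link. But $V$ is a suffix of a schedule, so it has only one event. Let $e$
be the past of $f$.
\end{proof}

A \emph{witness} of a schedule $t$ is a prefix $e$, prime or empty, with
$|t|-|e|\le3$. Witnesses take the role of the players in a consensus game.
Two schedules are \emph{indistinguishable} if they have the same position
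and a common witness. They are \emph{connected} if a chain of
indistinguishable schedules leads from one to the other.

We use two kinds of steps between schedules, both for disjoint links $a$
and~$b$:
\[
\text{\emph{shift}:}\quad d\,a_m\leftrightarrow d\,b_m,
\qquad\qquad
\text{\emph{swap}:}\quad d\,a_kb_m\leftrightarrow d\,a_mb_k .
\]
By Lemma~\ref{lem:thin} applied to $d$, each step relates
indistinguishable schedules. Although the steps touch only maximal events,
they can uncover earlier ones. For instance, on the ring and with all
marks equal, the shifts
\[
01\cdot12\ \leftrightarrow\ 01\cdot40\ \leftrightarrow\
01\cdot23=23\cdot01\ \leftrightarrow\ 23\cdot34
\]
remove the first event. The next lemma shows that this works at every
depth.

\begin{lemma}\label{lem:connected}
Any two schedules with the same position are connected.
\end{lemma}

\begin{proof}
Let $\approx$ be the equivalence on schedules generated by shifts and
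swaps. By~\eqref{eq:link}, for a schedule $t$ and a mark $m$, all schedules
of the form $ta_m$ are related by sequences of shifts. We write $[t+m]$
for their $\approx$-class and claim that
\begin{equation}\label{eq:lift}
t\approx t'\quad\text{implies}\quad[t+m]=[t'+m].
\end{equation}
It suffices to consider a single step.

For a shift, let $t=d\,a_k$ and $t'=d\,b_k$. Since
$\max(t)\subseteq\max(d)\cup\{a\}$ does not contain $b$, the trace $tb_m$
is a schedule. One swap gives
\[
tb_m=d\,a_kb_m\approx d\,a_mb_k=t'a_m .
\]

For a swap, let $t=d\,a_kb_l$ and $t'=d\,a_lb_k$, so that
$\max(t)=\{a,b\}$. For arbitrary marks $k,l,m$, put
$\langle k,l,m\rangle:=[d\,a_kb_l+m]$. Let $c$ be the neighbour of $a$ in
$\Lambda$ other than $b$. Then $tc_m$ is a schedule, and
\[
d\,a_kb_l\,c_m=(d\,b_l)\,a_kc_m\approx(d\,b_l)\,a_mc_k=d\,a_mb_l\,c_k .
\]
Hence $\langle k,l,m\rangle=\langle m,l,k\rangle$ for all marks. Using the
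other neighbour of $b$, we likewise obtain
$\langle k,l,m\rangle=\langle k,m,l\rangle$. These two transpositions
generate all permutations of three places. Therefore
$\langle k,l,m\rangle=\langle l,k,m\rangle$, which proves~\eqref{eq:lift}.

By induction on the length, \eqref{eq:lift} implies that all schedules
having a linearisation with a given sequence of marks lie in one class. It
remains to see that sequences $w\,k\,m\,w'$ and $w\,m\,k\,w'$ give the
same class. Choose a schedule $d$ with marks $w$. By~\eqref{eq:link},
there are disjoint links $a,b\notin\max(d)$, and we can extend
$d\,a_kb_m=d\,b_ma_k$ to a schedule by actions with marks $w'$. The result
has linearisations with both sequences.
\end{proof}

\subsection{Encoding domino problems in arenas}

We now let the witnesses vote on a domino and require that they agree.

\begin{proposition}\label{prop:encode}
Let $H$ be $C_5$ or $K_{2,3}$. From a triangle instance, we can construct
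an arena over $H$, with all actions involving two processes, that has a
winning plan if, and only if, the instance has a closed tiling.
\end{proposition}

\begin{proof}
A \emph{window} is a tiling of $\Delta_3$. The actions of the arena are
the $a_m$. Each process stores a list of its last four events, or of all
its events if there are fewer. An entry consists of a link, a mark and a
window. The lists are initially empty. One designated process also stores
a window $W_\varepsilon$ with $W_\varepsilon(0,0)\in D_0$, which is chosen
initially and never changes.

A process has \emph{stopped} if the window $W$ in its last entry satisfies
$W(0,0)=\Box$. The action $a_m$ is enabled unless an end of $a$ has
stopped or the last entries of both ends are on $a$. Its transitions
choose any window $W$ and append $(a,m,W)$ to both lists. Thus the domain
of a plan that starts in an initial state consists of schedules. Such a
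plan attaches a window $W_e$ to every prime $e$ in its domain, namely the
one chosen at the last event of $e$. The same window is recorded for this
event in every extension of $e$.

The \emph{vote} of a witness $e$ of $t$ is the domino
$W_e(\pos(t)-\pos(e))$. The votes can be computed from the global state
after $t$, as follows. Maximal events are recognised by comparing the last
entries of the lists, and deleting such an event means removing it from
two lists. Since four entries are kept, the maximal events are still
recognisable after three deletions. The witnesses are the results of at
most three deletions that have at most one maximal event. For each of
them, the window is stored, and $\pos(t)-\pos(e)$ is the sum of the
deleted marks. We declare a global state bad if this procedure finds two
different votes.

Suppose that $\tau$ is a closed tiling of $\Delta_n$. Extend it by blanks
to $\N^2$, so that \eqref{eq:tile} holds everywhere. Choose
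$W_e(z):=\tau(\pos(e)+z)$ for all prime or empty $e$. The past of an event
does not depend on the linearisation, so these choices assign global
states to traces. All witnesses of $t$ vote $\tau(\pos(t))$. Each process
stops at its $n$-th event at the latest. We thus have a winning plan.

Conversely, let $\rho$ be a winning plan. For $t\in\dom\rho$, let
$\val(t)$ be the common vote of its witnesses, which exist by
Lemma~\ref{lem:thin}. If $e$ is prime or empty, then $\val(e)=W_e(0,0)$.
Every schedule can be extended and $\dom\rho$ is finite, so some process
stops and some value is blank. Let $n$ be the least length of a schedule
in $\dom\rho$ with blank value. No process has stopped in a schedule
shorter than $n$. By induction, $\dom\rho$ therefore contains \emph{all}
schedules of length at most $n$.

Among these, indistinguishable schedules have the same value, because a
common witness casts the same vote in both. By Lemma~\ref{lem:connected},
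there is a map $\tau:\Delta_n\to D$ with $\val(t)=\tau(\pos(t))$ whenever
$|t|\le n$.

Let $|z|<n$. Choose a schedule $t$ at position $z$, a link
$a\notin\max(t)$, and a prefix $e$ as in Lemma~\ref{lem:thin}. Then $e$ is
a witness of $t$, of $ta_\bi$ and of $ta_\bj$. So $\tau(z)$,
$\tau(z+\bi)$ and $\tau(z+\bj)$ occur in the same arrangement in the
window $W_e$, which proves \eqref{eq:tile}. We have
$\tau(0,0)=W_\varepsilon(0,0)\in D_0$. By the choice of $n$, no point with
$|z|<n$ is blank and some point with $|z|=n$ is blank. By the last
condition in~\eqref{eq:tile}, all points with $|z|=n$ are blank. Hence
$\tau$ is closed.
\end{proof}

\section{Undecidable architectures}

The five-process case follows at once.

\begin{theorem}\label{thm:five}
The control problem is undecidable for five processes. More precisely, it
is r.e.-complete for $C_5$ and for $K_{2,3}$, even if all actions involve
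at most two processes and all controllable actions are local.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:triangle}, Proposition~\ref{prop:encode} and
Lemma~\ref{lem:arena}.
\end{proof}

To reach longer rings, we insert messengers.

\begin{lemma}\label{lem:subdivide}
Let $H'$ arise from $H$ by subdividing an edge. Every arena over $H$ whose
actions involve at most two processes can be effectively turned into such
an arena over $H'$, so that either both or neither have a winning plan.
\end{lemma}

\begin{proof}
Let the new process $r$ subdivide $\{p,q\}$. It is initially empty. An
action $\mathit{send}$ on $\{p,r\}$ moves the state of $p$ to the empty
process $r$ and leaves $p$ empty. Each old action $a$ on $\{p,q\}$ becomes
an action on $\{r,q\}$ that operates on the carried state. It requires
that this state is not yet marked as \emph{served}, and marks it so. An
action $\mathit{return}$ on $\{p,r\}$ moves a served state back to $p$.
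The other actions are unchanged, except that those involving $p$ are
disabled while $p$ is empty. A global state is bad if $r$ is empty and the
remaining components form a bad state of the old arena.

An old winning plan $\rho$ gives an implementation with nodes
$(t,\varphi)$. Here $t\in\dom\rho$, and $\varphi$ records whether the state
of $p$ is at home, sent, or served. An old action on $\{p,q\}$ has become
independent of the other old actions involving $p$, but it is never
enabled together with them. So condition~(ii) holds, and we obtain a
winning plan.

Conversely, a new winning plan gives an old one by executing
$\mathit{send}\cdot a\cdot\mathit{return}$ for each action $a$ on
$\{p,q\}$. This substitution preserves independence, so it is well defined
on traces.
\end{proof}

\begin{theorem}\label{thm:large}
If $H$ has a block with at least five vertices, then the control problem
for $H$ is r.e.-complete, under the restrictions of
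Theorem~\ref{thm:five}.
\end{theorem}

\begin{proof}
Applying Lemma~\ref{lem:subdivide} before Lemma~\ref{lem:arena} extends
Theorem~\ref{thm:five} to all cycles of length at least five. Hardness
passes to supergraphs, since additional processes can rest in a final
state. It thus suffices to find such a cycle or $K_{2,3}$ in the block.

Let $C$ be a longest cycle of the block, and suppose that it has at most
four vertices. Some vertex of the block lies outside $C$. By
$2$-connectivity, it lies on a path that joins two distinct vertices of
$C$ and otherwise avoids $C$. These two vertices are not consecutive on
$C$, or there would be a longer cycle. So they are opposite vertices of a
$4$-cycle. For the same reason, the path has only one inner vertex.
Together with $C$, it forms $K_{2,3}$.
\end{proof}

\section{Games with small blocks}

We now show that all remaining graphs have a decidable control problem.
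Throughout the section, we fix an arena.

\subsection{Shortening plans}

The following operation is the shortcut of~\cite{G17}, stated for plans.

\begin{lemma}\label{lem:shortcut}
Let $\rho$ be a plan and $xy\in\dom\rho$, where $y$ is nonempty and $x$ is
prime. Let $X$ be the set of processes involved in the last event of $x$.
Suppose that
\[
\rho(x)=\rho(xy)\qquad\text{and}\qquad
(\rho/x)|(P\setminus X)=(\rho/xy)|(P\setminus X).
\]
Put $\rho'(xv):=\rho(xyv)$, and $\rho'(t):=\rho(t)$ if $x$ is not a prefix
of $t$, whenever the right-hand sides are defined. Then $\rho'$ is a plan
of smaller size.
\end{lemma}

\begin{proof}
Being a plan, including prefix closure, is a condition on the pairs
$(t,ta)$. It is inherited from $\rho$ if both or neither of these traces
have the prefix $x$. Otherwise $ta=xv$, and the last event of $x$ is the
new event. This event is maximal in $ta$, so $v$ is a
$(P\setminus X)$-trace. The hypothesis gives
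$\rho'(ta)=\rho(xyv)=\rho(xv)=\rho(ta)$, where either all terms are
defined or none is. So the condition is inherited in this case too.
Finally, $v\mapsto yv$ embeds $\dom(\rho/xy)$ into $\dom(\rho/x)$ and
misses $\varepsilon$, so the size decreases.
\end{proof}

Let $n$ be the largest number of states of a process, and put
$K:=n^2+2n(n^2+1)$.

\begin{lemma}\label{lem:two}
Let $\rho$ be a winning plan of least size. For all $t\in\dom\rho$ and all
$Y\subseteq P$ with $|Y|\le2$, the plan $(\rho/t)|Y$ has depth at most
$K$.
\end{lemma}

\begin{proof}
Suppose that $uay\in\dom\rho$, where $y$ is a nonempty $\loc(a)$-trace. We
claim that $\rho(ua)\ne\rho(uay)$. Write $ua=xv$, where $x$ is the past of
the displayed event $a$. Then $v$ involves no process of $\loc(a)$, and
$uay=xyv$. If the two states were equal, then by~\eqref{eq:ind}
Lemma~\ref{lem:shortcut} would apply to $x$ and $y$. It would give a
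smaller winning plan, which proves the claim.

Now consider a linearisation of a trace in the domain of $(\rho/t)|Y$. By
the claim, it has at most $n^2$ nonlocal actions. A segment of local
actions can be sorted by process, so by the claim it has length at most
$2n$.
\end{proof}

Next, fix $Q\subseteq P$ with $1\le|Q|\le3$. For a plan $\pi$ on $Q$ and
$u\in\dom\pi$, the \emph{outlook} at $u$ is the family
\[
\out(\pi,u):=\bigl((\pi/u)|Y\bigr)_{Y\subseteq Q,\ |Y|\le2}.
\]
An outlook $\omega=\out(\pi,u)$ determines the state
$\bar\omega:=\pi(u)$. Let $\Omega$ be the finite, computable set of
families $(\omega_Y)$ in which each $\omega_Y$ is a plan on $Y$ of depth at
most $K$. We call $\pi$ \emph{tight} if all its outlooks belong to
$\Omega$. Put $M:=4|\Omega|$ and $L:=M+3K(M+1)$.

\begin{lemma}\label{lem:three}
For every tight plan $\pi$ on $Q$, there is a plan $\pi^\circ$ on $Q$ of
depth at most $L$ such that
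$\out(\pi^\circ,\varepsilon)=\out(\pi,\varepsilon)$ and every outlook of
$\pi^\circ$ is an outlook of $\pi$.
\end{lemma}

\begin{proof}
Let $\pi^\circ$ have least size among the plans with the two properties on
outlooks. Suppose that a trace in its domain has two events that involve
the same set $X$, with $|X|\ge2$, and whose pasts have the same outlook.
These pasts have the form $x$ and $xy$. Lemma~\ref{lem:shortcut}, applied
on $Q$, gives a smaller plan $\pi'$. We show that it still has the two
properties.

By definition, $\out(\pi',xv)=\out(\pi^\circ,xyv)$. It remains to prove
$\out(\pi',u)=\out(\pi^\circ,u)$ when $x$ is not a prefix of $u$. Let $w$
be a $Y$-trace with $|Y|\le2$. The two plans can differ at $uw$ only if
$uw=xv$ for some $v$. In that case, the last event $f$ of $x$ belongs to
$w$, so $Y=X$. An event of $v$ that belongs to $w$ involves only processes
of $X$. An event of $v$ that belongs to $u$ is neither below nor above
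$f$, so it involves no process of $X$. Hence $v$ is the product of an
$X$-trace and a $(Q\setminus X)$-trace. By~\eqref{eq:ind}, the definedness
and the value of $\pi^\circ(xv)$ are determined by $\out(\pi^\circ,x)$.
The same holds for $xy$, and the two outlooks coincide. Therefore
\[
\pi'(uw)=\pi^\circ(xyv)=\pi^\circ(xv)=\pi^\circ(uw).
\]
This contradicts the minimality of $\pi^\circ$.

There are at most four possible sets $X$, so each trace in
$\dom\pi^\circ$ has at most $M$ nonlocal events. By tightness, a segment
of local actions in a linearisation has length at most $3K$. The depth is
thus at most $L$.
\end{proof}

\subsection{Eliminating a block}

Up to three processes that reach the rest of the system through a single
process can be simulated by that process.

\begin{proposition}\label{prop:eliminate}
Let $1\le|Q|\le3$ and $c\in P\setminus Q$, and suppose that in $H$ all
neighbours of vertices of $Q$ lie in $Q\cup\{c\}$. Every arena over $H$
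can be effectively turned into an arena over $H-Q$, so that either both or
neither have a winning plan.
\end{proposition}

\begin{proof}
Call an action \emph{internal} if it involves only processes of $Q$, and
\emph{external} if it involves none of them. Every other action $a$ is a
\emph{contact}, with $\loc(a)=\{c\}\cup R$ for a nonempty set
$R\subseteq Q$. Note that $|Q\setminus R|\le2$.

In the new arena, the states of $c$ are a sink $\bot$ and the pairs
$(s_c,\pi)$, where $s_c\in S_c$ and $\pi$ is a tight plan on $Q$ of depth
at most $L$. A pair is initial if $s_c$ and all components of
$\pi(\varepsilon)$ are initial. We write global states without $\bot$ as
$(s,\pi)$ with $s\in S_{P\setminus Q}$. Such a state is bad if
$(s,\pi(u))$ was bad for some $u\in\dom\pi$. All states with $\bot$ are
bad.

External actions operate as before and preserve $\pi$. Internal actions
are removed. Each contact $a$ is replaced by local actions $[a,\omega]$ of
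$c$, for $\omega\in\Omega$. The action $[a,\omega]$ is enabled at
$(s_c,\pi)$ if $\omega$ is an outlook of $\pi$ and $a$ is enabled at
$(s_c,\bar\omega)$. Its successors are then $\bot$ and all states
$(s_c',\pi')$ with
\begin{equation}\label{eq:contact}
(s_c,\bar\omega)\xrightarrow{a}(s_c',\pi'(\varepsilon))
\qquad\text{and}\qquad
\pi'|(Q\setminus R)=\omega_{Q\setminus R}.
\end{equation}
The second condition says that processes which miss the contact keep to
their previous plan. The construction is effective, and the new arena is
over $H-Q$.

\smallskip
\emph{From the old arena to the new one.}
Let $\rho$ be a winning plan of least size. For $t\in\dom\rho$, put
$\pi_t:=(\rho/t)|Q$. This plan is tight by Lemma~\ref{lem:two}. Fix a map
$\pi\mapsto\pi^\circ$ as in Lemma~\ref{lem:three}. For each tight $\pi$
and each of its outlooks $\omega$, fix a trace $u(\pi,\omega)$ at which
$\pi$ has this outlook.

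We define an implementation with nodes $t\in\dom\rho$ and start node
$\varepsilon$. The label of $t$ is $(s,\pi_t^\circ)$, where $s$ consists
of the components of $\rho(t)$ outside $Q$. An enabled external action $b$
leads to $tb$, and $\pi_{tb}=\pi_t$ by~\eqref{eq:ind}. If $[a,\omega]$ is
enabled, then $\omega$ is an outlook of $\pi_t^\circ$, hence of $\pi_t$.
The action leads to $t':=t\,u(\pi_t,\omega)\,a$, which belongs to
$\dom\rho$. By~\eqref{eq:ind}, the plan $\pi_{t'}$
satisfies~\eqref{eq:contact}. So does $\pi_{t'}^\circ$, which has the same
outlook at $\varepsilon$. This proves~(i).

Independent external actions commute. An external action that does not
involve $c$ preserves $\pi_t$ and commutes with $u(\pi_t,\omega)\,a$. This
proves~(ii). Every transition lengthens $t$, which gives~(iii). Finally,
every value of $\pi_t^\circ$ is a value of $\pi_t$. A bad label would
therefore give a bad value of $\rho$.

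\smallskip
\emph{From the new arena to the old one.}
Let $\rho'$ be a winning plan of the new arena. It never reaches $\bot$.
The nodes of our implementation are the pairs $(t,u)$ with
$t\in\dom\rho'$, $\rho'(t)=(s,\pi)$ and $u\in\dom\pi$. Such a node is
labelled $(s,\pi(u))$, which is not bad. The start node is
$(\varepsilon,\varepsilon)$, and its label is initial. An enabled action
$b$ leads to $(tb,u)$ if it is external, and to $(t,ub)$ if it is
internal.

For a contact $a$ with $\loc(a)=\{c\}\cup R$, write $u=u_1u_2$ with
$u_1=\view_R(u)$, and put $\omega:=\out(\pi,u_1)$. The states $\pi(u)$ and
$\bar\omega$ agree on $R$. So $a$ is enabled at the node exactly if
$[a,\omega]$ is enabled at $\rho'(t)$. In this case, $a$ leads to
$(t\,[a,\omega],u_2)$. To check this step, let
$\rho'(t\,[a,\omega])=(s',\pi')$. Since $u_2$ is a
$(Q\setminus R)$-trace, \eqref{eq:contact} shows that $u_2\in\dom\pi'$.
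It also shows that $\pi'(u_2)$ agrees with $\pi(u)$ on $Q\setminus R$,
while on $R$ it agrees with $\pi'(\varepsilon)$. Hence the new label is an
$a$-successor of the old one, and (i) holds.

For~(ii), commutation is immediate if neither action is a contact, and two
contacts are never independent. An external action independent of $a$
preserves $\pi$ and $u$, and it is independent of $[a,\omega]$. For an
internal action $b$ independent of $a$, we have $\view_R(ub)=u_1$, so both
orders lead to $(t\,[a,\omega],u_2b)$. For~(iii), every action that is not
internal lengthens $t$, and at most $L$ internal actions occur in a row.
\end{proof}

This completes the classification.

\begin{theorem}\label{thm:dichotomy}
The control problem for a graph $H$ is decidable if, and only if, every
block of $H$ has at most four vertices. One algorithm works for all such
graphs. For every other graph, the problem is r.e.-complete.
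\end{theorem}

\begin{proof}
By Theorem~\ref{thm:large}, only the algorithm remains to be given.
Translate the game into an arena by Lemma~\ref{lem:arena}. As long as the
graph has an edge, take a leaf block $B$ of a component with an edge. Let
$c$ be its cut vertex, or any of its vertices if $B$ is the whole
component. Apply Proposition~\ref{prop:eliminate} with
$Q=B\setminus\{c\}$. The remaining graph is smaller, and its blocks still
have at most four vertices.

When no edge is left, all actions are local. By Lemma~\ref{lem:two}, if
the resulting arena has a winning plan, it has one of depth at most
$K|P|$, where $K$ and $P$ refer to that arena. Exhaustive search decides
whether there is such a plan.
\end{proof}

\section{Conclusion}

We have shown that five is the least number of processes for which control
with causal memory is undecidable, and that the same threshold, applied to
blocks, classifies all communication graphs.

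The lower bound needs little concurrency. By the proof of
Lemma~\ref{lem:thin}, a schedule never contains two mutually concurrent
chains of two events, and some process always knows all events but at most
one. The difficulty comes from the consensus requirement, which
accumulates these small uncertainties until only the position is common
knowledge.

Undecidability carries over to every class of objectives that includes
termination in final states. Our algorithm, in contrast, relies on plans
being finite. We leave open whether blocks of size four also admit
decidable control for local $\omega$-regular objectives, as acyclic graphs
do~\cite{MW}.

\end{document}
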